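\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssm}{\smallsetminus}
\newcommand{\YY}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\anti}{\mathsf S}
\newcommand{\wo}{w_\circ}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Hopf algebra of subword complexes via lists of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergeron and Ceballos that the facets of
irreducible subword complexes, of finite or infinite type, span a Hopf algebra. We also
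give a direct proof that $c$-clusters span a sub-Hopf algebra, which identifies the
Coxeter element of each restriction. The antipode is computed in all types from its
defining recursion. The acyclic orientation formula of Bergeron and Ceballos turns out
to need a hypothesis, and we prove it on the largest restriction-closed family where it
is true. This family contains type~$A$ and the $c$-clusters of every finite type.
\end{abstract}

\maketitle

\section{Introduction}

A subword complex records the ways in which a word in the generators of a Coxeter group
contains reduced expressions of a given element. These complexes were defined by Knutson
and Miller~\cite{KM}. Ceballos, Labb\'e and Stump~\cite{CLS} attached a root function to
each facet and realized the $c$-cluster complexes as subword complexes, and Pilaud and
Stump~\cite{PSbrick} used the root function to study brick polytopes.

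The main theorem of Bergeron and Ceballos~\cite[Theorem~3.6]{BC} states that the facets of
irreducible subword complexes span a connected graded Hopf algebra, commutative and
cocommutative. The difficulty is to show that the part of a root function lying in a
subspace is again a root function. They project a path in the Coxeter complex or the Tits
cone, treating finite and infinite groups in turn~\cite[Appendix~A]{BC}, and then carry
out two computations with reflections~\cite[Lemma~2.10, Theorem~2.11]{BC}. For finite
groups there is an earlier argument of Pilaud and Stump~\cite{PSbrick},
\cite[Section~3.5]{PSEL}. It scans the word from left to right, uses the characterization
of inversion sets by closure conditions, and needs a flip to handle negative roots.
Recently Gorsky and Li~\cite{GL} interpreted the Hopf algebra as a dual Hall algebra,
quoting the restriction result from~\cite{BC}.

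We keep the left-to-right scan of Pilaud and Stump and the explicit restricted word
of~\cite{BC}, and prove the restriction result by one induction that is the same for all
Coxeter groups (Theorem~\ref{thm:dec}). It rests on the fact that a positive root is simple
exactly when its reflection permutes the other positive roots, a property which survives
intersection with a subspace. No chambers, projections, closure conditions or flips are
needed. Besides basic facts on length, we use only the theorem of Deodhar and Dyer on
reflection subgroups, which is already required to define the comultiplication. The Hopf
axioms then become statements about sublists (Theorem~\ref{thm:hopf}); this last
verification is essentially that of~\cite{BC}.

We also revisit the two other results of~\cite{BC}. The first is an antipode formula in
terms of acyclic orientations, resembling that of Humpert and Martin~\cite{HM}. It is
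derived in~\cite[Theorem~4.6]{BC} from Takeuchi's formula by an involution in the style
of~\cite{BS}. As stated there it fails in type $B_2$, and in type $D_5$ no other choice of
graphs repairs it. We prove a formula valid in all types (Theorem~\ref{thm:anti}) and
deduce the formula of~\cite{BC}, under a sharp hypothesis, without any involution
(Theorem~\ref{thm:acyclic}). Our general formula is the counterpart of formulas for
commutative and cocommutative Hopf monoids due to Benedetti and Bergeron~\cite{BB} and
Foissy~\cite[Proposition~7.2.29]{Foissy}.

The second result is that $c$-clusters span a sub-Hopf algebra~\cite[Theorem~5.2]{BC}. Its
proof combines the Reading--Speyer description of sorting words~\cite{RS}, flips, rotations
of words and flats, and an induction on codimension. A related statement for $m$-Cambrian
lattices~\cite[Proposition~4.11]{CFH} is also proved by rotation and induction. We instead
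characterize cluster words by one identity on fundamental weights, and check that this
identity restricts to any flat (Theorem~\ref{thm:cluster}).

Section~\ref{sec:sub} treats restriction and Section~\ref{sec:hopf} completes the proof of
the main theorem. Sections~\ref{sec:anti} and~\ref{sec:cluster} deal with the antipode and
with $c$-clusters. All references to statements of~\cite{BC} are to its arXiv version.

\section{Subword complexes}\label{sec:sub}

We use based root systems as in~\cite[\S1.3]{DyerCone}, with roots of squared length~$2$.
Thus $V$ is a finite dimensional real vector space with a symmetric bilinear form. It is
spanned by a positively independent set $\Pi$ of simple roots, where $\ip\alpha\alpha=2$
and, for $\alpha\ne\beta$, the number $\ip\alpha\beta$ is either $-2\cos(\pi/m)$ for an
integer $m\ge2$ or at most $-2$. The reflections $s_\alpha(x)=x-\ip x\alpha\alpha$ with
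$\alpha\in\Pi$ form the generating set $S$ of a Coxeter group $W$, and
$\Phi=W\Pi=\Phi^+\sqcup-\Phi^+$. We write $\alpha_s$ for the simple root of $s\in S$. Every
finitely generated Coxeter system arises in this way. As in~\cite{BC}, the symbol $W$
carries its root system with it. Its \emph{rank} means $\dim V$; see Remark~\ref{rem:rank}.
We use two standard facts.

\begin{itemize}
\item[(R1)] We have $\ell(ws)>\ell(w)$ if and only if $w\alpha_s\in\Phi^+$, and $\ell(w)$
counts the positive roots that $w$ makes negative. In particular, $\beta\in\Phi^+$ is
simple if and only if $s_\beta$ permutes $\Phi^+\ssm\{\beta\}$. See~\cite[\S5.4,
\S5.6]{Hum} and~\cite[\S1.4, \S1.5]{DyerCone}.
\item[(R2)] If $U\subseteq V$ is spanned by roots, then $\Phi_U=\Phi\cap U$ is a based root
system with positive roots $\Phi_U^+=\Phi^+\cap U$. Its Coxeter group $W_U$ is the subgroup
of $W$ generated by the reflections in these roots. See~\cite{Deodhar,Dyer}
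and~\cite[\S1.7]{DyerCone}.
\end{itemize}

\begin{definition}[\cite{KM}]
Let $Q=(q_1,\dots,q_r)$ be a word in $S$ and let $\pi\in W$. The facets of the
\emph{subword complex} $\SC(Q,\pi)$ are the sets $I\subseteq[r]$ such that the letters
outside $I$ form a reduced word for $\pi$. We call $\psi=(W,Q,\pi,I)$ a \emph{tuple}, and
we call the positions in $I$ \emph{marked}.
\end{definition}

\subsection{Root function and flats}

For any $I\subseteq[r]$, let $w_j$ be the product of the unmarked letters before position
$j$, and put
\[
\gamma_j=w_j\alpha_{q_j},\qquad t_j=s_{\gamma_j}=w_jq_jw_j^{-1}.
\]
Products over positions are always taken in increasing order. The list
$(\gamma_1,\dots,\gamma_r)$ is the \emph{root function}~\cite{CLS}. By (R1), the unmarked
letters form a reduced word if and only if all unmarked roots are positive.

\emph{Given the based root system, a tuple is determined by its marked list of roots},
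because $\alpha_{q_j}=w_j^{-1}\gamma_j$ recovers the letters one after another.

\begin{definition}
A \emph{flat} of $\psi$ is a subspace of $V$ spanned by marked roots. The tuple is
\emph{irreducible} if $V$ is a flat.
\end{definition}

Our flats are the spans of the irreducible flats of~\cite{BC}.

\begin{example}\label{ex:double}
Take a reduced word and a set $R$ of its inversions, that is, of entries of its root
function for $I=\emptyset$. Double each letter whose root lies in $R$ and mark the first
copy. The result is a tuple whose set of marked roots is $R$.
\end{example}

\subsection{Decomposition theorem}

Fix a tuple $\psi$ and a subspace $U$ spanned by roots. Put
\[
J=\{j:\gamma_j\in U\},\qquad
v_j=\prod_{k<j,\ k\notin I\cup J}q_k,\qquad
\beta_j=v_j\alpha_{q_j},\qquad
u_j=\prod_{k<j,\ k\in J\ssm I}s_{\beta_k}.
\]
Following~\cite{BC}, let $Q_U=(s_{\beta_j})_{j\in J}$, $I_U=I\cap J$ and $\pi_U=u_{r+1}$.
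We index the positions of $Q_U$ by~$J$.

\begin{theorem}\label{thm:dec}
For $j\in J$ the root $\beta_j$ is simple in $\Phi_U$, and $\psi_U=(W_U,Q_U,\pi_U,I_U)$ is
a tuple with root function $(\gamma_j)_{j\in J}$.
\end{theorem}

\begin{proof}
We show by induction on $j$ that
\begin{equation}\label{eq:inv}
w_j=u_jv_j,\qquad u_j\in W_U,\qquad (v_j\Phi^+)\cap U=\Phi_U^+.
\end{equation}
This is clear for $j=1$. If it holds for $j$, then $\gamma_j=u_j\beta_j$, so $\beta_j\in U$
if and only if $j\in J$. If $j\in I$, nothing changes on passing to $j+1$. If
$j\in J\ssm I$, then $v_{j+1}=v_j$ and $w_{j+1}=u_jv_jq_j=u_js_{\beta_j}v_j$, as required.
Otherwise $u_{j+1}=u_j$ and $v_{j+1}=v_jq_j$, and the sets $v_j\Phi^+$ and $v_{j+1}\Phi^+$
differ only in the roots $\pm\beta_j\notin U$. This proves~\eqref{eq:inv}.

Let $j\in J$. Then $\beta_j\in(v_j\Phi^+)\cap U=\Phi_U^+$. The reflection
$s_{\beta_j}=v_jq_jv_j^{-1}$ permutes $v_j\Phi^+\ssm\{\beta_j\}$ and preserves $U$. So it
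permutes $\Phi_U^+\ssm\{\beta_j\}$, and $\beta_j$ is simple by (R1). The root of
$(Q_U,I_U)$ at $j$ is $u_j\beta_j=\gamma_j$. It is positive for $j\notin I$, so $I_U$ is a
facet.
\end{proof}

Theorem~\ref{thm:dec} is all that Sections~\ref{sec:hopf} and~\ref{sec:anti} require. For
Section~\ref{sec:cluster} we record the effect of changing the marks. Let $D$ be the
symmetric difference of $I$ and another set $I'\subseteq[r]$. Induction on $j$, using
$w_jq_j=t_jw_j$, shows that the prefix products for $I'$ are
\begin{equation}\label{eq:toggle}
w_j'=\Big(\prod_{d\in D,\ d<j}t_d\Big)\,w_j .
\end{equation}
If $I'$ is a facet obtained from $I$ by a \emph{flip}, exchanging $i\in I$ for
$i'\notin I$, then $j=r+1$ gives $t_i=t_{i'}$. Hence, as in~\cite{CLS},
\begin{equation}\label{eq:flip}
\gamma_{i'}=\pm\gamma_i,\qquad \gamma_j'\in\{\gamma_j,\,t_i\gamma_j\}\quad\text{for all }j.
\end{equation}
Subword complexes are shellable~\cite[Theorem~2.5]{KM}, so the facets containing a given
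face are connected to each other by flips that keep this face.

\begin{remark}
This also gives the remaining assertion of~\cite[Theorem~2.11]{BC}, which we do not need:
$\SC(Q_U,\pi_U)$ is the link of $I\ssm J$. By~\eqref{eq:toggle}, a set $I'$ with
$|I'|=|I|$ is a facet if and only if $\prod_{d\in D}t_d=1$. When $D\subseteq J$ this
condition is the same for $\psi$ and $\psi_U$. Every facet containing $I\ssm J$ has
$D\subseteq J$, since by~\eqref{eq:flip} a flip at a position of $J$ brings in a position
of $J$ and does not change~$J$.
\end{remark}

\section{The Hopf algebra of subword complexes}\label{sec:hopf}

Two tuples are \emph{equivalent} if they are related by isomorphisms of based root systems
and by swaps of adjacent distinct commuting letters, the marks moving with the letters.
Since $\ip{\gamma_j}{\gamma_{j+1}}=\pm\ip{\alpha_{q_j}}{\alpha_{q_{j+1}}}$, these swaps are
exactly the swaps of adjacent orthogonal entries of the marked list of roots. Let $Y_n$ be
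the set of classes of irreducible tuples of rank $n$. The set $Y_0$ has one element
$\mathbf 1$. For a field $k$, put $\YY=\bigoplus_{n\ge0}k[Y_n]$.

\subsection{Comultiplication and counit}
Define
\[
\Delta(\psi)=\sum_{U_1\oplus U_2=V}\psi_{U_1}\otimes\psi_{U_2},
\]
a finite sum over ordered pairs of flats. By Theorem~\ref{thm:dec}, $\psi_U$ is obtained by
deleting from the list the roots outside $U$. So for a flat $U$ it is irreducible of rank
$\dim U$. A swap in $\psi$ induces a swap in $\psi_U$ or leaves it unchanged, so $\Delta$ is
well defined on classes. The counit $\epsilon$ is the coefficient of $\mathbf 1$.

\subsection{Multiplication and unit}
The product $\psi\psi'$ has group $W\times W'$ acting on the orthogonal sum $V\oplus V'$,
word $QQ'$, element $\pi\pi'$, and the marks of both factors. Its list of roots is the
concatenation of the two lists. The unit is $\mathbf 1$.

\subsection{Hopf structure}

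\begin{theorem}[{\cite[Theorem~3.6]{BC}}]\label{thm:hopf}
With these operations, $\YY$ is a connected graded Hopf algebra, and it is commutative and
cocommutative.
\end{theorem}

\begin{proof}
Concatenation is associative, and it is commutative up to swaps because $V\perp V'$.
Cocommutativity, the grading, and the axioms involving the unit or counit are immediate.

A sum of flats is a flat. The flats of $\psi_U$ are the flats $X\subseteq U$ of $\psi$, and
$(\psi_U)_X=\psi_X$ because both have the same root system and marked list. Therefore
\[
(\Delta\otimes\mathrm{id})\Delta(\psi)
=\sum_{U_1\oplus U_2\oplus U_3=V}\psi_{U_1}\otimes\psi_{U_2}\otimes\psi_{U_3}
=(\mathrm{id}\otimes\Delta)\Delta(\psi).
\]
Every root of $W\times W'$ lies in $V$ or in $V'$. So the flats of $\psi\psi'$ are the sums
$U\oplus U'$ of a flat of $\psi$ and a flat of $\psi'$, and
$(\psi\psi')_{U\oplus U'}=\psi_U\psi'_{U'}$. Two such flats are complementary exactly when
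their parts in $V$ and in $V'$ are. Hence $\Delta(\psi\psi')=\Delta(\psi)\Delta(\psi')$.

Thus $\YY$ is a connected graded bialgebra. It therefore has an antipode $\anti$, determined
by $\anti(\mathbf 1)=\mathbf 1$ and
\begin{equation}\label{eq:rec}
\sum_{U\oplus U'=V}\psi_U\,\anti(\psi_{U'})=0\qquad(V\neq0),
\end{equation}
where the term with $U=0$ is $\anti(\psi)$.
\end{proof}

\begin{remark}\label{rem:rank}
For finite groups $\dim V=|S|$, and the Coxeter system determines the based root system.
For infinite groups the degree must be read as $\dim V$, which is also the quantity used to
verify the grading in~\cite{BC}. Indeed, in type $\tilde A_3$ with null root $\delta$, a
suitable translation has $\alpha_1,\alpha_1+\delta,\alpha_2,\alpha_3$ among its inversions.
Mark them as in Example~\ref{ex:double}. The flat spanned by $\alpha_1,\alpha_3,\delta$ has
type $\tilde A_1\times\tilde A_1$, with four generators, and is complementary to the flat
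$\mathbb R\alpha_2$. So $|S|$ does not give a grading. Such subsystems are the usual reason
for allowing linearly dependent simple roots~\cite{DyerCone,HLR}.
\end{remark}

\section{Antipode}\label{sec:anti}

\subsection{Connected flats}
Fix an irreducible tuple $\psi$. A set $A$ of nonzero flats is \emph{independent} if their
sum is direct, and we then write $\psi_A=\prod_{X\in A}\psi_X$. An independent set is
\emph{split} if every root of $\Phi$ in its sum lies in one of its members. A nonzero flat
is \emph{connected} if it is not the sum of a split set with at least two members.

\begin{lemma}\label{lem:split}
The members of a split set $A$ with sum $U$ are pairwise orthogonal, and $\psi_U=\psi_A$.
Every flat is the sum of a unique split set of connected flats, its \emph{components}.
\end{lemma}

\begin{proof}
Let $\beta,\gamma$ be roots in different members of $A$. The root
$s_\beta\gamma=\gamma-\ip\gamma\beta\beta$ lies in a single member, so $\ip\gamma\beta=0$.
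Hence $\Phi_U$ is the orthogonal union of the $\Phi_X$ with $X\in A$, and swaps sort the
list of $\psi_U$ into that of $\psi_A$.

A split set with sum $U$ and as many members as possible consists of connected flats. Let
$A$ and $B$ be split sets of connected flats with sum $U$, and let $X\in A$. Each root in
$X$ lies in some $Y\in B$, and $X$ is spanned by marked roots. So the nonzero spaces
$X\cap Y$ are flats forming a split set with sum $X$. Thus $X$ lies in one member of $B$. By
symmetry $A=B$.
\end{proof}

Let $\DD(U)$ be the collection of independent sets of connected flats with sum $U$. For
$K\in\DD(V)$, the number $|K|$ counts the components of $\psi_K$, so it depends only on the
class of $\psi_K$. With Lemma~\ref{lem:split}, this shows that $\DD(V)$ consists of the
decompositions of $V$ into flats that cannot be refined without changing the product. It is
thus the index set $\Psi^0(\mathcal{FD})$ of~\cite[Theorem~4.6]{BC}.

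\subsection{A formula in all types}
For independent sets $K$ of connected flats, define integers $\mu(K)$ by $\mu(\emptyset)=1$
and
\begin{equation}\label{eq:mu}
\sum_{A\subseteq K,\ A\text{ split}}\mu(K\ssm A)=0\qquad(K\ne\emptyset).
\end{equation}
Equivalently, $\mu(K)$ is the sum of $(-1)^m$ over all ordered partitions
$(A_1,\dots,A_m)$ of $K$ into nonempty split sets.

\begin{theorem}\label{thm:anti}
For every irreducible tuple, $\anti(\psi)=\sum_{K\in\DD(V)}\mu(K)\,\psi_K$.
\end{theorem}

\begin{proof}
It suffices to check that the right side satisfies~\eqref{eq:rec}. Replace $U$ by its set
$A$ of components and put $K=A\sqcup K'$. By Lemma~\ref{lem:split}, for $V\ne0$,
\[
\sum_{U\oplus U'=V}\ \sum_{K'\in\DD(U')}\mu(K')\,\psi_U\psi_{K'}
=\sum_{K\in\DD(V)}\psi_K\sum_{A\subseteq K,\ A\text{ split}}\mu(K\ssm A)=0.\qedhere
\]
\end{proof}

\subsection{Acyclic orientations}
Let $G_K$ be the graph on $K$ in which two flats are adjacent when they are not orthogonal,
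and let $a(G_K)$ be its number of acyclic orientations. Consider the following condition on
$\psi$, which is inherited by every $\psi_U$.
\begin{itemize}
\item[(O)] Every independent set of pairwise orthogonal connected flats is split.
\end{itemize}

\begin{theorem}\label{thm:acyclic}
If $\psi$ satisfies {\rm(O)}, then
\begin{equation}\label{eq:acyclic}
\anti(\psi)=\sum_{K\in\DD(V)}(-1)^{|K|}a(G_K)\,\psi_K,
\end{equation}
and equal basis elements occur in this sum with equal signs. Conversely, in characteristic
zero, if~\eqref{eq:acyclic} holds for the restriction of $\psi$ to every flat, then $\psi$
satisfies~{\rm(O)}.
\end{theorem}

\begin{proof}
Put $\nu(K)=(-1)^{|K|}a(G_K)$. We use the classical inclusion--exclusion over sources
(compare~\cite{CF,Stanley}). If $A\subseteq K$ contains no edge, the acyclic orientations of
$G_{K\ssm A}$ correspond to those of $G_K$ in which all members of $A$ are sources. So for
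$K\ne\emptyset$,
\begin{equation}\label{eq:nu}
\sum_{A\subseteq K,\ A\text{ edgeless}}\nu(K\ssm A)
=(-1)^{|K|}\sum_{o\text{ acyclic}}\ \sum_{A\subseteq\operatorname{sources}(o)}(-1)^{|A|}=0,
\end{equation}
because every acyclic orientation has a source. Under (O), edgeless and split mean the same,
so $\mu=\nu$ and~\eqref{eq:acyclic} follows. The signs agree because $\psi_K$
determines~$|K|$.

Suppose that (O) fails, and let $U$ be the sum of a violating set, with $\dim U$ minimal.
For $K\in\DD(U)$, a proper subset of $K$ is edgeless if and only if it is split. Comparing
\eqref{eq:mu} and~\eqref{eq:nu}, we see that $\mu(K)-\nu(K)$ is $1$ if $K$ violates (O) and
$0$ otherwise. So for $\psi_U$ the two sides of~\eqref{eq:acyclic} differ by a nonempty sum
of basis elements.
\end{proof}

\begin{example}[Type $A$]
In a product of groups of type $A$, the roots of a connected flat are the $e_a-e_b$ with
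$a,b$ in some set $B$ of coordinates. Orthogonal connected flats have disjoint sets $B$. A
root in a sum of such flats is supported on the union of the sets $B$ and has coordinate sum
zero on each, so it lies in one of the flats. Thus (O) holds. For $c$-clusters see
Corollary~\ref{cor:O}.
\end{example}

In~\cite{BC}, formula~\eqref{eq:acyclic} is asserted for all tuples. The involution used
there merges orthogonal flats, and this may change the basis element when (O) fails. The next
two examples are in characteristic zero.

\begin{example}[Type $B_2$]
Let $Q=(s,t,s)$, $\pi=t$ and $I=\{1,3\}$. The marked roots $\alpha_s$ and $t\alpha_s$ are
orthogonal, but $V$ is connected. Both lines give the primitive element
$x=(A_1,(s),1,\{1\})$. So $\Delta(\psi)=\psi\otimes\mathbf 1+2\,x\otimes x+\mathbf 1\otimes\psi$
and $\anti(\psi)=-\psi+2x^2$, while~\eqref{eq:acyclic} would give $-\psi+x^2$.
\end{example}

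\begin{example}[Type $D_5$]
Apply Example~\ref{ex:double} to the longest element and the roots
\[
e_1-e_2,\quad e_1+e_2,\quad e_3-e_4,\quad e_4-e_5,\quad e_4+e_5 .
\]
The only connected flat of dimension three is the span $X$ of the last three roots. Hence
$K=\{\mathbb R(e_1-e_2),\mathbb R(e_1+e_2),X\}$ is the only member of $\DD(V)$ of type
$A_1\times A_1\times A_3$. Its proper subsets are split and $K$ is not, so
$\mu(K)=-(3-3)=0$. The basis element $\psi_K$ therefore does not occur in $\anti(\psi)$.
Since every graph has an acyclic orientation, no other definition of $G_K$
makes~\eqref{eq:acyclic} true in all types.
\end{example}

We do not claim that Theorem~\ref{thm:anti} is free of cancellations when (O) fails.

\section{Hopf algebra of $c$-clusters of finite type}\label{sec:cluster}

Now let $W$ be finite of rank $n$, with longest element $\wo$ of length $N=|\Phi^+|$. Let
$c$ be a Coxeter element, written as a word using each generator once. The sorting word
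$\wo(c)$ is the reduced word for $\wo$ that occupies the lexicographically first set of
positions in $ccc\cdots$. The facets of $\SC(c\wo(c),\wo)$ are the
$c$-clusters~\cite[Theorem~2.2]{CLS}. We call $(W,c\wo(c),\wo,I)$ a \emph{cluster tuple}.

\begin{theorem}[{\cite[Theorem~5.2]{BC}}]\label{thm:cluster}
Cluster tuples are irreducible, and they span a graded sub-Hopf algebra $\CC$ of $\YY$.
\end{theorem}

We use two known facts, neither of which concerns restriction.
\begin{itemize}
\item[(F1)] Any two non-commuting generators alternate in the word
$c\wo(c)$~\cite[Theorem~2.7]{CLS}; see also~\cite{Speyer}.
\item[(F2)] If a vector pairs nonnegatively with all positive roots of a finite reflection
group, then its stabilizer is generated by the simple reflections that fix
it~\cite[Theorem~1.12(a)]{Hum}.
\end{itemize}
The next observation is the usual argument behind Carter's lemma~\cite{Carter}.

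\begin{lemma}\label{lem:lin}
Let $C=s_{b_1}\cdots s_{b_m}$ for roots $b_1,\dots,b_m$. The image of $1-C$ lies in their
span. Suppose they are linearly independent, and let $U$ be the span of some of them. If
$x-Cx\in U$, then $Cx=C^Ux$, where $C^U$ is the subproduct over the $b_i\in U$. If $Cx=x$,
then $x$ is orthogonal to every $b_i$.
\end{lemma}

\begin{proof}
Apply the reflections to $x$ one at a time. The factor $s_{b_i}$ subtracts some multiple
$a_ib_i$, so $x-Cx=\sum a_ib_i$. If this lies in $U$, then $a_i=0$ whenever $b_i\notin U$,
and these factors can be omitted. If it is zero, then every factor fixes $x$.
\end{proof}

\subsection{Periodic words}
Let $\omega_s$ be the fundamental weights, defined by $\ip{\omega_s}{\alpha_t}=\delta_{st}$.
For a word $Q$, put $g_j=q_1\cdots q_{j-1}$.

\begin{definition}
For any $c\in W$, the word $Q$ is \emph{$c$-periodic} if
\begin{equation}\label{eq:per}
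g_{j+1}\,\omega_{q_j}=c\,g_j\,\omega_{q_j}\qquad\text{for every position } j.
\end{equation}
\end{definition}

Generators other than $s$ fix $\omega_s$. So~\eqref{eq:per} says that the sequence
$g_1\omega_s,g_2\omega_s,\dots$ is multiplied by $c$ at each occurrence of $s$ and is
otherwise constant. Swaps of adjacent distinct commuting letters preserve this property. The
weights $c^m\omega_s$ are those of Yang and Zelevinsky~\cite{YZ}, and Stella~\cite{Stella}
used the action on fundamental weights to compute $\wo(c)$.

\begin{lemma}\label{lem:word}
For a Coxeter element $c$, the word $c\wo(c)$ is $c$-periodic. Conversely, let $c\in W$ fix
no nonzero vector, and let $Q$ be a $c$-periodic word of length $n+N$ that contains every
generator and has product $c\wo$. Then $c$ is a Coxeter element and $Q=c\wo(c)$ up to swaps.
\end{lemma}

\begin{proof}
For $t\ne s$ put $a_{st}=-\ip{\alpha_s}{\alpha_t}$. It is nonzero exactly when $s$ and $t$ do
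not commute, and we then call $t$ a neighbor of $s$. From $s\omega_s=\omega_s-\alpha_s$ we get
\[
g_{j+1}\omega_s+g_j\omega_s=\sum_{t\ne s}a_{st}\,g_j\omega_t\qquad\text{if }q_j=s.
\]
Let $i<j$ be consecutive occurrences of $s$, with $m_t$ occurrences of $t$ between them, and
assume~\eqref{eq:per} at all positions before $j$. Then
$g_j\omega_s=g_{i+1}\omega_s=cg_i\omega_s$ and $g_j\omega_t=c^{m_t}g_i\omega_t$ for $t\ne s$.
Subtracting $c$ times the identity at $i$ from the identity at $j$ gives
\begin{equation}\label{eq:defect}
g_{j+1}\omega_s-c\,g_j\omega_s=\sum_{t\ne s}a_{st}\,(c^{m_t}-c)\,g_i\omega_t .
\end{equation}

In $c\wo(c)$, both sides of~\eqref{eq:per} equal $c\,\omega_{q_j}$ for $j\le n$. For $j>n$ the
identity follows by induction from~\eqref{eq:defect}, since $m_t=1$ for all neighbors by (F1).

For the converse, we first show that neighbors alternate in $Q$. If not, choose $s$ and $i<j$
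as above such that $m_t=0$ for some neighbor $t$, with $j$ minimal. By minimality, $m_t\le1$
for all neighbors of $s$. Then~\eqref{eq:defect} reads
$0=(1-c)\,g_i\sum_{t\ne s,\ m_t=0}a_{st}\omega_t$, although the sum is nonzero and $1-c$ is
injective. This is a contradiction.

Let $c'$ be the word of first occurrences in $Q$, and let $c'_m$ be its subword on the
generators that occur at least $m$ times in $Q$. The words $Q$ and $c'c'_2c'_3\cdots$ have the
same letter multiplicities and the same subword on each pair of neighbors, so they agree up to
swaps. Periodicity at the first $n$ letters gives $c'\omega_s=c\,\omega_s$ for all $s$, so $c'$
is a word for $c$. The remaining word $P=c'_2c'_3\cdots$ has length $N$ and product $\wo$, so
it is reduced.

Place the blocks of $P$ in successive copies of $c'$ in $c'c'c'\cdots$. Once $P$ skips a
generator, it never uses it again. Suppose there were a lexicographically earlier reduced word
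for $\wo$. At the first difference it would use a generator that $P$ skips. The two suffixes
from that position on would be reduced words for the same element with different sets of
letters, which is impossible. Hence $P=\wo(c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cluster}}
We first express periodicity through the root function. For any tuple of finite type put
\[
h_j=\prod_{i\in I,\ i<j}t_i,\qquad h=\prod_{i\in I}t_i,\qquad
C_j=h_j^{-1}h\,h_j=\prod_{i\in I,\ i\ge j}t_i\ \prod_{i\in I,\ i<j}t_i,
\]
and let $\lambda_j=w_j\omega_{q_j}$ be the weight function of~\cite{PSbrick}. Taking
$I'=\emptyset$ in~\eqref{eq:toggle} gives $g_j=h_jw_j$, and hence $g_{j+1}=h_jt_jw_j$. In
particular the product of $Q$ is $h\pi$; compare~\cite[Proposition~2.8]{CLS}. Substituting
in~\eqref{eq:per}, we obtain
\begin{equation}\label{eq:crit}
Q\text{ is $h$-periodic}\quad\Longleftrightarrow\quad
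t_j\lambda_j=C_j\lambda_j\ \text{ for all }j.
\end{equation}

For a cluster tuple the product of $Q$ is $c\wo$, so $h=c$. By Lemma~\ref{lem:lin} applied to
the simple roots, $1-c$ is invertible. Its image lies in the span of the $n$ marked roots, so
these form a basis of $V$. In particular the tuple is irreducible.

\begin{proposition}\label{prop:flat}
Let $U$ be a flat of a cluster tuple. Then $c_U=\prod_{i\in I,\ \gamma_i\in U}t_i$ is a
Coxeter element of $W_U$, the element $\pi_U$ is the longest element of $W_U$, and
$Q_U=c_U\wo(c_U)$ up to swaps.
\end{proposition}

\begin{proof}
The unmarked roots of $\psi$ list each positive root once. So the unmarked letters of $Q_U$
form a reduced word of length $|\Phi_U^+|$. Thus $\pi_U$ is the longest element, and $Q_U$
contains every generator of $W_U$. The marked roots in $U$ form a basis of $U$. So $Q_U$ has
length $\dim U+|\Phi_U^+|$ and product $c_U\pi_U$, and $c_U$ fixes no nonzero vector of $U$ by
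Lemma~\ref{lem:lin}. By Lemma~\ref{lem:word}, it remains to verify the right side
of~\eqref{eq:crit} for~$\psi_U$.

Let $j\in J$. The word $Q$ is $c$-periodic, so
$\lambda_j-C_j\lambda_j=\lambda_j-t_j\lambda_j=\gamma_j\in U$. Lemma~\ref{lem:lin} gives
$C_j^U\lambda_j=C_j\lambda_j=t_j\lambda_j$, where the subproduct $C_j^U$ is the element ``$C_j$''
of the tuple $\psi_U$. Thus $z=t_jC_j^U\in W_U$ fixes $\lambda_j$.

By~\eqref{eq:inv}, $\lambda_j=u_jx$ with $x=v_j\omega_{q_j}$. The vector $x$ pairs
nonnegatively with $\Phi_U^+\subseteq v_j\Phi^+$, and $\ip x{\beta_j}=1$. By (F2),
$u_j^{-1}zu_j$ is a product of simple reflections of $W_U$ other than $s_{\beta_j}$. It
therefore fixes the fundamental weight $\omega\in U$ dual to $\beta_j$. So $z$ fixes the weight
$\lambda_j^U=u_j\omega$ of $\psi_U$, that is, $t_j\lambda_j^U=C_j^U\lambda_j^U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
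Proposition~\ref{prop:flat} shows that $\Delta(\CC)\subseteq\CC\otimes\CC$. The concatenation
of $c\wo(c)$ and $c'\wo(c')$ is $cc'$-periodic in $W\times W'$ and satisfies the other
hypotheses of Lemma~\ref{lem:word}, so $\CC$ is closed under multiplication. It is closed under
the antipode by~\eqref{eq:rec}.
\end{proof}

\begin{corollary}\label{cor:O}
The cancellation free formula~\eqref{eq:acyclic} holds for cluster tuples of every finite type.
\end{corollary}

\begin{proof}
We verify (O). Let $A$ be an independent set of pairwise orthogonal flats. By
Proposition~\ref{prop:flat} we may assume that its sum is $V$. The marked roots form a basis
and each member of $A$ is spanned by some of them, so they all lie in the union $Z$ of the
members of $A$. Reflections in roots of $Z$ preserve $Z$. By~\eqref{eq:flip}, the marked roots
still lie in $Z$ after any flip. This applies in particular to the facet $\{1,\dots,n\}$, whose
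marked roots are the simple roots. Hence $\Phi=W\Pi\subseteq Z$, and $A$ is split.
\end{proof}

\end{document}
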